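\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\PP}{\mathbb{CP}^1}
\newcommand{\Tc}{\mathcal{T}^{\mathfrak c}}
\newcommand{\Th}{\mathcal{T}^{\mathfrak h}}
\newcommand{\CP}{\mathcal{CP}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\re}{Re}
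\DeclareMathOperator{\im}{Im}

\title[Schl\"afli formulas and ideal polyhedral surfaces]{Schl\"afli formulas and ideal polyhedral surfaces with prescribed metric and conformal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a convex ideal polyhedral surface in a hyperbolic end of genus at least two is determined by its induced metric and the conformal structure at infinity. If degenerate surfaces are allowed, every pair of data is realized. This extends to higher genus the solution, given by Lam and Lutz for tori, of the problem dual to the Kojima--Mizushima--Tan conjecture. Degenerate surfaces are determined by the same data unless the metric lies in an explicit countable union of hypersurfaces, where uniqueness can fail. The proof sweeps out the end by polyhedral surfaces, and shows that a certain Hermitian form increases from one surface to the next.
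\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Throughout the paper, $\Sigma$ is a closed oriented surface of genus $g\ge2$ and $V\subset\Sigma$ is a set of $n\ge1$ points. We write $\Tc$ for the Teichm\"uller space of conformal structures on $\Sigma$, and $\Th_V$ for that of complete hyperbolic metrics of finite area on $\Sigma\setminus V$.

A complex projective structure on $\Sigma$ is the boundary at infinity of a hyperbolic end. The convex hull of $V$ in this end is bounded by a locally convex pleated surface with a cusp at each point of $V$, which we call the \emph{dome}. Let $\CP_V$ be the space of projective structures up to isotopies that fix $V$. Recording the conformal structure at infinity and the induced metric of the dome, we obtain a map
\[
F=(c,m)\colon \CP_V\longrightarrow \Tc\times\Th_V
\]
between manifolds of the same dimension. We call $x\in\CP_V$ \emph{polyhedral} if its dome is glued from finitely many ideal polygons, and \emph{degenerate} otherwise. Polyhedral points form a dense open set, and they are the same thing as Delaunay circle patterns with vertex set $V$. For $h\in\Th_V$, we denote by $\Pol(h)$ the set of polyhedral points with induced metric $h$.

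When there are no vertices, the dome is the pleated boundary of the end. It is then determined by the conformal structure together with either its bending lamination (Scannell and Wolf \cite{SW}) or its metric (Dumas and Wolf \cite{DW}). Results of the same kind for smooth convex surfaces can be found in \cite{Lab,Sch26}, and the metric problem for convex cores was recently solved by Dular and Schlenker \cite{DS}. For polyhedral surfaces, prescribing the dihedral angles leads to the conjecture of Kojima, Mizushima and Tan \cite{KMT}; see \cite{SY,BW,Lam}.

This paper concerns the dual problem, in which the metric is prescribed. In genus zero it was solved by Rivin \cite{Riv}. Lam and Lutz \cite{LL} studied it in positive genus and solved it for tori. They showed that $\Pol(h)$ is then a plane, that it embeds in Teichm\"uller space, and that the embedding extends to a bijection on the closure of $\Pol(h)$. In higher genus, it is known that $\Pol(h)$ contains exactly one Fuchsian point \cite{Fil,GGLSW,Pro}, and Schlenker \cite{Sch25} proved that it is a manifold immersed in the space of projective structures. To our knowledge, even the local injectivity of $c$ on $\Pol(h)$ was open.

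\begin{theoremx}\label{thm:A}
For every $h\in\Th_V$, the set $\Pol(h)$ is a non-empty $C^1$ submanifold of dimension $6g-6$, and $c\colon\Pol(h)\to\Tc$ is a $C^1$ diffeomorphism onto an open set.
\end{theoremx}

In the language of discrete conformal geometry, a Delaunay circle pattern on a projective surface is determined by its discrete conformal class and its ordinary conformal class.

Degenerate domes require a condition on the metric. We say that $h$ is \emph{resonant} if it has two disjoint simple closed geodesics of equal length that bound an essential annulus of the closed surface $\Sigma$. Resonant metrics form a countable union of real analytic hypersurfaces of $\Th_V$.

\begin{theoremx}\label{thm:B}
The map $F$ is $C^1$, proper and surjective, and its fibers are connected. A fiber that contains a polyhedral point is a single point. If $h$ is not resonant, then $m^{-1}(h)$ is the closure of $\Pol(h)$, and $c\colon m^{-1}(h)\to\Tc$ is a $C^1$ diffeomorphism.
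\end{theoremx}

The hypothesis on $h$ cannot be dropped.

\begin{theoremx}\label{thm:C}
For all $g\geq2$ and $n\geq1$, some fiber of $F$ contains an arc. If $n=1$, then $c$ is injective on $m^{-1}(h)$ if and only if $h$ is not resonant.
\end{theoremx}

We do not determine the topological type of $\Pol(h)$, nor its closure when $h$ is resonant.

Our method shares its symplectic viewpoint with the work of Mazzoli \cite{Maz}, which builds on \cite{KS}. He joins the two boundaries of an end by its foliation by constant curvature surfaces. The Schl\"afli formula then shows that the symplectic structure read on a leaf does not depend on the leaf, and gives a form of Kleinian reciprocity on each of them. We work with discrete leaves, namely the domes of nested finite sets. The region between two of them is a union of ideal tetrahedra, and we use the fact that the volume of an ideal tetrahedron is a superharmonic function of its shape.

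To state the outcome, let $\omega$ be the Weil--Petersson form of $\Th_V$, normalized as in \eqref{eq:penner} below and extended bilinearly to complex vectors. For tangent vectors $b,b'$ of $\CP_V$ we set
\begin{gather*}
Ab=dm(b)-i\,dm(ib),\\
\Omega_V(b,b')=\omega(Ab,Ab'),\qquad H_V(b,b')=\tfrac i2\,\omega(Ab,\overline{Ab'}).
\end{gather*}
The form $H_V$ is Hermitian, and we write $H_V(b)=H_V(b,b)$. The kernel of $dc$ splits as $\mathcal M\oplus\mathcal Q$. Vectors of $\mathcal M$ move the points and fix the projective structure. Vectors of $\mathcal Q$ are holomorphic quadratic differentials: they change the projective structure and fix the Riemann surface with its marked points.

\begin{theoremx}\label{thm:D}
The following statements hold at every point of $\CP_V$.
\begin{enumerate}[i)]
\item If $V\subset W$, then $\Omega_W=\Omega_V$ and $H_W\ge H_V$, where the right-hand sides are pulled back to $\CP_W$.
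\item $\Omega_V$ vanishes on $\mathcal M\oplus\mathcal Q$.
\item $H_V$ is positive semidefinite on $\mathcal M$ and negative definite on $\mathcal Q$.
\end{enumerate}
\end{theoremx}

At polyhedral points, the statements about $\Omega_V$ also follow from Lam's comparison with the Goldman form \cite{Lam}. The new content is the behavior of $H_V$. Its two signs come from moving the leaf in the two possible directions. Adding vertices pushes the dome to infinity, and removing vertices in large finite covers pulls it towards the pleated boundary. The positivity attached to ideal tetrahedra was used for cusped manifolds by Neumann and Zagier \cite{NZ} and Choi \cite{Cho}, and for planar Delaunay triangulations by David and Eynard \cite{DE}.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} describes domes and their degenerations. In Section~\ref{sec:metric} we show that $F$ is proper and $C^1$. Section~\ref{sec:schlafli} contains the proof of Theorem~\ref{thm:D}, which we use in Section~\ref{sec:inf} to locate the critical points of $F$. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:global}. Two continuity lemmas are deferred to the Appendix.

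\section{Preliminaries}\label{sec:prelim}

\subsection{Projective structures}

We refer to \cite{Dum} for the following facts. The space $\CP$ of projective structures on $\Sigma$ is the bundle of holomorphic quadratic differentials over $\Tc$. Its pullback to the Teichm\"uller space of $(\Sigma,V)$ is $\CP_V$, a connected complex manifold of dimension $6g-6+n$. The holonomy of a projective structure has no finite orbit in $\PP$, and the holonomy map from $\CP$ to the character variety is a local biholomorphism.

By Thurston's theorem, grafting is a homeomorphism $\Th\times\ML\to\CP$. Here $\Th$ and $\ML$ are the spaces of hyperbolic metrics and of measured laminations on $\Sigma$, both homeomorphic to $\R^{6g-6}$. Let $\gr(m,\mu)\in\Tc$ be the conformal structure of the grafted surface. Extremal and hyperbolic lengths satisfy $\ext_\mu(\gr(m,\mu))\le L_\mu(m)$, see \cite{Tan}. The left side is quadratic in $\mu$ and the right side is linear, so
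\begin{equation}\label{eq:grproper}
\gr\colon K\times\ML\to\Tc\quad\text{is proper for every compact }K\subset\Th .
\end{equation}

\begin{theorem}[\cite{Fil,GGLSW,Pro}]\label{thm:fuchsian}
For every $h\in\Th_V$ there is exactly one $x\in\CP_V$ with Fuchsian projective structure and $m(x)=h$. This point is polyhedral.
\end{theorem}

\subsection{Domes}

Let $x\in\CP_V$ have developing map $f\colon\wt\Sigma\to\PP$ and holonomy $\rho$, and let $\wt V\subset\wt\Sigma$ be the preimage of $V$. A \emph{disc} is an open subset of $\wt\Sigma$ that $f$ maps homeomorphically onto a round disc. The intersection of two round discs is connected, so $f$ is injective on the union of two discs that meet. A disc is \emph{empty} if it misses $\wt V$. The \emph{ideal points} of an empty disc $D$ are the points of $\partial f(D)$ at which the inverse of $f|_D$ has no limit in $\wt\Sigma\setminus\wt V$. The \emph{core} of $D$ is their convex hull for the Poincar\'e metric of $D$.

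We apply Thurston's construction to $\Sigma\setminus V$, in the general form of \cite{KP} (see also \cite{SY}). The cores of the maximal empty discs partition $\wt\Sigma\setminus\wt V$. The disc $D_y$ whose core contains $y$ is the unique empty disc whose Poincar\'e metric is smallest at $y$, and these smallest values define the \emph{Thurston metric}. Projecting each core to the plane of $\Hyp^3$ bounded by the corresponding circle gives the dome. Its metric $m(x)$ and its bending lamination $\mu(x)$ form the only pair whose grafting is the projective surface $\Sigma\setminus V$.

The construction applies to any projective surface of hyperbolic type. The end of an open subsurface lies in the end of the whole surface, and the nearest point projection of an end to its concave boundary is $1$-Lipschitz. Therefore:
\begin{enumerate}[(L)]
\item An inclusion of projective surfaces induces a $1$-Lipschitz map between their domes, in the homotopy class of the inclusion.
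\end{enumerate}

\begin{lemma}\label{lem:link}
The metric $m(x)$ is complete and has finite area. The lamination $\mu(x)$ is the sum of a compactly supported one and of finitely many weighted geodesics joining cusps, called \emph{edges}.

Let $v\in\wt V$, and normalize so that $f(v)=\infty$. Then $f$ maps the union of the discs that meet $\wt V$ exactly in $v$ homeomorphically onto the complement of a compact convex polygon $P_v\subset\C$, possibly a segment. The corners of $P_v$ are the images of the neighbors of $v$, and its exterior angles are the weights of the edges at $v$.
\end{lemma}

\begin{proof}
Any two of these discs meet, so $f$ is injective on their union. The complement $P_v$ of the image is an intersection of closed Euclidean discs, hence compact and convex. It has more than one point, because $\wt\Sigma$ contains no conformal copy of $\C$.

Each open half-plane that supports $P_v$ from outside lifts to an empty disc. An extreme point $z$ of $P_v$ on its boundary is an ideal point. Indeed, otherwise the inverse of $f$ would extend to a neighborhood of $z$, and a large circle cutting a small neighborhood of $z$ off $P_v$ would bound a disc containing $z$ and meeting $\wt V$ only in $v$. It follows that the cores of these half-planes cover a punctured neighborhood of $v$. The corresponding part of the dome is the vertical cylinder over $\partial P_v$ above some height. It is a cusp, bent according to the curvature of $\partial P_v$.

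The rest of $\Sigma\setminus V$ is compact, so it only remains to exclude boundary leaves of infinite weight. Such a leaf would give a flat half-plane for the Thurston metric. Points deep inside it would project outside the cusps, hence into a compact set. In the limit the universal cover of $\Sigma\setminus V$ would be a flat plane, which is impossible.

Finally, the transverse measure of a horocycle is finite. By Poincar\'e recurrence, almost every leaf that comes out of a cusp enters a cusp again. Disjoint geodesics joining cusps are finite in number, which proves the remaining claims.
\end{proof}

Two points of $\wt V$ are neighbors if and only if they lie on the boundary of a relatively compact disc whose closure contains no other point of $\wt V$. In particular, \emph{an edge persists} when $x$ is slightly perturbed, and when other vertices are removed.

\subsection{Polyhedral and degenerate domes}

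The point $x$ is polyhedral when the edges cut the dome into ideal polygons, its \emph{faces}. Equivalently, the empty discs have bounded diameter. The faces then correspond to the empty discs with at least three points of $\wt V$ on their boundary.

Since edges persist, every $x'$ close to a polyhedral point $x$ is polyhedral, and its faces subdivide those of $x$. Thus $m(x')=m^\tau(x')$ for one of the finitely many triangulations $\tau$ of the faces of $x$. Here $m^\tau(x')$ is the metric whose shear coordinates are the logarithms of the moduli of the cross-ratios of $x'$ along $\tau$. It depends real analytically on $x'$.

In general, cut the dome along its edges. A component that is not an ideal polygon is bounded by closed chains of edges. Each chain is homotopic to a simple closed geodesic, and the annulus between the two does not meet $\mu(x)$. Let $G\subset\Sigma$ be a connected component of the graph of vertices and edges. Add to $G$ the adjacent ideal polygons, and the adjacent annuli up to a curve equidistant from the closed geodesic. We obtain a compact subsurface of $\Sigma$, which we call the \emph{piece} of $G$. The point $x$ is polyhedral exactly when its only piece is $\Sigma$.

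We call $x$ \emph{generic} if $\tr^2\rho(\gamma)\notin\R$ for all $\gamma\neq1$. The non-generic points form a countable union of proper real analytic subsets. Being generic does not depend on $V$, and it is inherited by finite covers.

\begin{lemma}\label{lem:pieces}
\begin{enumerate}[i)]
\item Let $\gamma$ be a boundary curve of a piece. Then $\rho(\gamma)$ is a translation of length $L_\gamma(m(x))$ without rotation, and $\gamma$ develops to an orbit of the translations along its axis.
\item Generic points are polyhedral.
\item If some piece is an annulus, then $m(x)$ is resonant.
\item If no piece is an annulus, then every piece has negative Euler characteristic and every vertex has at least three neighbors.
\end{enumerate}
\end{lemma}

\begin{proof}
The annulus containing $\gamma$ is not bent, so it develops into a plane. This proves i), and ii) follows. It also follows that $\gamma$ is essential in $\Sigma$, so no piece is a disc.

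The two boundary curves of an annular piece have the same holonomy, so the associated geodesics have equal lengths. These geodesics are distinct, since $\Sigma$ is not a torus. This proves iii).

If a vertex $v$ has only two neighbors, then $P_v$ is a segment and both edges have weight $\pi$. The polygons of the neighbors are then segments too. Hence the component of $v$ is a circle, and its piece is an annulus. This proves iv).
\end{proof}

\section{The induced metric}\label{sec:metric}

The map $m$ is continuous by Lemma~\ref{lem:contdome} in the Appendix.

\subsection{Properness}

\begin{proposition}\label{prop:proper}
The map $F$ is proper.
\end{proposition}

\begin{proof}
Suppose that $F(x_k)$ converges, and let $\sigma_k\in\CP$ be the projective structure underlying $x_k$. By (L), every closed curve has bounded length for the hyperbolic metrics in the Thurston coordinates of $\sigma_k$. These metrics therefore stay in a compact set. By \eqref{eq:grproper}, we may assume that $\sigma_k$ converges.

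Suppose that two marked points collide along a subsequence. Then at least two marked points are surrounded by a round annulus that misses the marked points and whose modulus tends to infinity. The core geodesic of the dome of this annulus has length tending to zero. By (L), the systole of $m(x_k)$ tends to zero, a contradiction.

Hence there are mapping classes $\varphi_k$ of $(\Sigma,V)$ such that $\varphi_k\cdot x_k$ has a convergent subsequence. Along it, both $m(x_k)$ and $\varphi_k\cdot m(x_k)$ converge. The mapping class group acts properly discontinuously on $\Th_V$, so $\varphi_k$ is constant along a further subsequence.
\end{proof}

\subsection{Regularity}

A \emph{framed representation} is a representation of $\pi_1(\Sigma\setminus V)$ in $\mathrm{PSL}_2\C$, together with an equivariant map from the cusps of the universal cover to $\PP$. We only consider those with parabolic or trivial peripheral holonomy.

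Let $\tau$ be a triangulation with vertex set $V$. The framed representations for which every edge of $\tau$ has distinct endpoints form a complex manifold $\mathcal X_\tau$. It is parametrized by cross-ratios $X_e\in\C^*$ whose product around each vertex is $1$, and $\Th_V$ is its positive part. The form $\omega$ has constant coefficients in the coordinates $\log X_e$, so it extends to a holomorphic symplectic form on $\mathcal X_\tau$. These forms agree under changes of triangulation \cite{FG}.

Each $x\in\CP_V$ defines a framed representation $\hol(x)$, and $\hol$ is a holomorphic immersion. Bending a metric $m'$ along $\mu(x)$ gives a framed representation $B_{\mu(x)}(m')$, and $B_{\mu(x)}(m(x))=\hol(x)$.

The next statement is the analogue, for domes with vertices, of a theorem of Bonahon \cite{Bon98}.

\begin{proposition}\label{prop:C1}
The map $m$ is $C^1$, and the complex linear map $A$ is injective. If $x$ is polyhedral and $\tau$ triangulates its faces, then $dm=dm^\tau$ at $x$.
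\end{proposition}

\begin{proof}
Fix $x_0$. We first find a triangulation $\tau_0$ with $\hol(x_0)\in\mathcal X_{\tau_0}$. We may pass to a finite cover, because $\Th_V$ embeds in the Teichm\"uller space of the cover. So we may assume that there is a triangulation without loops. Pushing a vertex $v$ along $\gamma\in\pi_1\Sigma$ replaces $f(v)$ by $\rho(\gamma)f(v)$ in the edges at $v$, and leaves their other endpoints unchanged. The orbit of $f(v)$ is infinite, so we can make all these edges have distinct endpoints. Treating the vertices in turn gives $\tau_0$.

For $x$ near $x_0$, let
\[
J_x\colon T_{m(x)}\Th_V\otimes\C\longrightarrow T_{\hol(x)}\mathcal X_{\tau_0}
\]
be the complexified differential of $B_{\mu(x)}$. It depends continuously on $x$, by Lemmas~\ref{lem:contbend} and~\ref{lem:contdome}.

Suppose that $x$ is polyhedral and that $\tau$ triangulates its faces. In the coordinates of $\tau$, the map $B_{\mu(x)}$ multiplies each $X_e$ by a constant of modulus one. Hence $J_x$ is symplectic, and
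\[
dm^\tau=\re\,(J_x^{-1}\circ d\hol)\qquad\text{at }x.
\]
The right side does not depend on $\tau$. Near $x$, each value of $m$ is a value of one of finitely many maps $m^\tau$, so $m$ is differentiable at $x$ with this differential.

Polyhedral points are dense. Therefore $J_x$ is symplectic, hence invertible, for all $x$ near $x_0$, and the form $\alpha=\re(J_x^{-1}\circ d\hol)$ is continuous.

Consider a straight segment, in local analytic coordinates, that starts at a generic point. It contains at most countably many non-generic points. Along it, $m$ is continuous, and it has derivative $\alpha$ outside a countable set. So the increment of $m$ is the integral of $\alpha$. By density the same holds along every segment. Thus $m$ is $C^1$ with $dm=\alpha$, and $A=J_x^{-1}\circ d\hol$ is injective.
\end{proof}

In particular, $\Omega_V$ and $H_V$ are defined and continuous on all of $\CP_V$. On passing to a finite cover, both are multiplied by the degree.

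\section{The Schl\"afli formula and reciprocity}\label{sec:schlafli}

\subsection{Sums over triangles}

Choose equivariantly, up to sign, a non-zero vector $\psi_v\in\C^2$ over each point $z_v=f(v)$, depending holomorphically on $x$. Given a tangent vector $b$ and two vertices with $z_v\ne z_w$, set
\[
a_{vw}=d\log\det(\psi_v,\psi_w)(b).
\]
Another choice of the $\psi_v$ adds to $a_{vw}$ a term of the form $t_v+t_w$. For an oriented triangle $T=(u,v,w)$, put
\[
\omega_T(a,a')=\det\begin{pmatrix}1&1&1\\ a_{uv}&a_{vw}&a_{wu}\\ a'_{uv}&a'_{vw}&a'_{wu}\end{pmatrix}.
\]
This expression is alternating in the vertices of $T$. Its sum over a closed triangulated surface is unchanged by terms $t_v+t_w$, since they telescope around each vertex.

We normalize $\omega$ so that Penner's formula \cite{Pen} reads $\omega=\sum_T\omega_T$ in logarithmic $\lambda$-lengths. The numbers $|\det(\psi_v,\psi_w)|$ are $\lambda$-lengths of $m^\tau$. So, by Proposition~\ref{prop:C1}, at a polyhedral point whose faces are triangulated by $\tau$ we have
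\begin{equation}\label{eq:penner}
\Omega_V(b,b')=\sum_{T\in\tau}\omega_T(a,a'),\qquad H_V(b)=\frac i2\sum_{T\in\tau}\omega_T(a,\bar a).
\end{equation}
The vertices of each triangle are ordered along the boundary of its disc, with the disc on the left.

We say that $b$ is \emph{trivial} on a set of vertices if the velocities $\dot z_v$ of these vertices are the values of a single M\"obius vector field. Such a field is determined by its values at three distinct points.

\begin{lemma}\label{lem:tet}
Let $z_p=\infty$, and let $T=(1,2,3)$ be a non-degenerate clockwise triangle in $\C$. Set
\[
\omega_{pT}=\omega_{(p,1,2)}+\omega_{(p,2,3)}+\omega_{(p,3,1)}-\omega_{T},\qquad H_{pT}(b)=\tfrac i2\,\omega_{pT}(a,\bar a).
\]
Then $\omega_{pT}(a,a')=0$ for all $b,b'$. Moreover $H_{pT}(b)\ge0$, with equality if and only if $b$ is trivial on $\{p,1,2,3\}$.
\end{lemma}

\begin{proof}
We may keep $z_p$ at infinity and take $\psi_p=(1,0)$ and $\psi_j=(z_j,1)$. Then $a_{pj}=0$, so only the term $-\omega_T$ survives. Write $\dot z_j=s+rz_j+\nu\bar z_j$. Then $b$ is trivial on the four points exactly when $\nu=0$, and
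\[
a_{jk}=r+\nu\,\epsilon_{jk},\qquad\text{where }\ \epsilon_{jk}=\frac{\bar z_j-\bar z_k}{z_j-z_k}.
\]
The three rows of $\omega_T(a,a')$ lie in the span of $(1,1,1)$ and $\epsilon$, so $\omega_T(a,a')=0$.

Let $\alpha_1,\alpha_2,\alpha_3$ be the angles of $T$. Since $T$ is clockwise, $\epsilon_{12}\bar\epsilon_{23}=e^{2i\alpha_2}$, and similarly for the cyclic permutations. Hence $\omega_T(a,\bar a)=2i|\nu|^2\sum_j\sin2\alpha_j$, and
\[
H_{pT}(b)=4|\nu|^2\sin\alpha_1\sin\alpha_2\sin\alpha_3. \qedhere
\]
\end{proof}

\begin{remark}
The lemma is the differentiated form of the Schl\"afli formula $d\Vol=-\frac12\sum\ell_e\,d\vartheta_e$ for the ideal tetrahedron spanned by the four points. Applying $d$ gives the vanishing of $\omega_{pT}$. In terms of the shape parameter $z$ of the tetrahedron, we also have
\[
H_{pT}=\frac{\im z}{|z|^2|1-z|^2}\,|\dot z|^2=-2\,\frac{\partial^2\Vol}{\partial z\,\partial\bar z}\,|\dot z|^2 .
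\]
\end{remark}

\subsection{From one leaf to the next}

In this subsection $W=V\sqcup\{p\}$. We use the letter $p$ also for a fixed lift of this point.

\begin{lemma}\label{lem:remove}
Suppose that the domes of $V$ and $W$ are polyhedral, and that no edge of the second one is a loop at $p$. Then $\Omega_W=\Omega_V$ and
\[
H_W-H_V=\sum_T H_{pT},
\]
where $T$ runs over a triangulation of the faces of $V$ whose discs contain $p$.
\end{lemma}

\begin{proof}
A disc that misses $\wt V$ contains at most one lift of $p$. Otherwise, take a lift $p'$ in it, and another lift $p''$ closest to $p'$ for its Poincar\'e metric. The disc with diameter $p'p''$ shows that $p'$ and $p''$ are neighbors, against the hypothesis.

Triangulate the faces of $W$ so that no diagonal ends at a lift of $p$. This is possible because two lifts of $p$ are never consecutive in a face. Normalize so that $f(p)=\infty$. The triangles at $p$ are then $(p,w_j,w_{j+1})$, where the $w_j$ are the corners of $P_p$ in clockwise order.

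The faces of $V$ whose discs contain no lift of $p$ are faces of $W$ with the lifts of $p$ cut off. Now consider a face of $V$ whose disc $D$ contains $p$. Each of its vertices is a neighbor of $p$, as we see by shrinking $D$ while keeping it tangent at that vertex. So these discs $D$ are exactly the exteriors of the circles that enclose $P_p$ and pass through at least three corners. The corresponding faces are the cells of the farthest-point Delaunay decomposition of $P_p$. They tile $P_p$, and they are oriented clockwise.

Thus a triangulation for $V$ is obtained by replacing the triangles at $p$ with a triangulation of $P_p$ by diagonals. The sum of the $\omega_{pT}$ over this triangulation is the difference of the two sums in \eqref{eq:penner}, since the terms over the diagonals cancel in pairs. We conclude by Lemma~\ref{lem:tet}.
\end{proof}

\begin{proposition}\label{prop:mono}
At every point of $\CP_W$ we have $\Omega_W=\Omega_V$ and $H_W\ge H_V$.

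Suppose that $H_W(b)=H_V(b)$. Let $D$ be a relatively compact disc such that $D\cap\wt W=\{p\}$, and such that $\partial D\cap\wt W$ consists of at least three points, all in $\wt V$. Then $b$ is trivial on $\overline D\cap\wt W$.
\end{proposition}

\begin{proof}
Suppose first that the point is generic. Then every non-empty set of vertices, in every finite cover, has a polyhedral dome. The discs that miss $\wt V$ have bounded diameter, so their closures embed in some finite cover, say of degree $N$.

In this cover we remove the $N$ preimages of $p$ one at a time. No edge is ever a loop, so Lemma~\ref{lem:remove} applies at each step. When a preimage is removed, the corresponding translate of $D$ becomes the disc of a face. Summing and dividing by $N$, we obtain $\Omega_W=\Omega_V$ and
\begin{equation}\label{eq:gain}
H_W-H_V\ \ge\ \sum_T H_{pT}\ \ge\ 0 .
\end{equation}
Here $T$ runs over a triangulation of the faces given by any collection of discs $D$ as in the statement.

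In general, we approximate by generic points. Under a small perturbation, the face inscribed in $D$ splits into faces whose discs are close to $D$ and have the same properties. By continuity, \eqref{eq:gain} holds at the limit for some triangulation of the face inscribed in $D$. If $H_W(b)=H_V(b)$, then $b$ is trivial on each of these tetrahedra. Two adjacent ones share three vertices, so the M\"obius fields agree.
\end{proof}

\subsection{The two ends of the family}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Part i) follows from Proposition~\ref{prop:mono} by induction.

\emph{Motions of the points.} Let $u\in\mathcal M$. Add a point $p$ that $u$ leaves fixed, and then forget $V$. The image of $u$ in the tangent space of $\CP_{\{p\}}$ is zero. By i), $\Omega_V(u,b)=0$ for all $b$.

To prove that $H_V(u)\ge0$, we may assume by continuity that the point is polyhedral. Take a cover of degree $N$, and let $\widehat V$ be the preimage of $V$. Let $u'$ be the lift of $u$, changed to zero at a single point $p\in\widehat V$. In \eqref{eq:penner} this change only affects the triangles at $p$, so
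\[
H_{\widehat V}(u')=N\,H_V(u)+O(1),
\]
with an error bounded independently of the cover. On the other hand, i) gives $H_{\widehat V}(u')\ge H_{\{p\}}(0)=0$. Letting $N\to\infty$, we get $H_V(u)\ge0$.

\emph{Quadratic differentials.} Let $q\in\mathcal Q$. The variation of the developing map is a holomorphic vector field $U$ on $\wt\Sigma$, and $U'''=q$ in projective charts. Take $\psi_v=(f(v),1)/\sqrt{f'(v)}$, where $f'(v)$ is the derivative along a fixed tangent vector at $v$. Then
\[
a_{vw}=\frac{U(z_v)-U(z_w)}{z_v-z_w}-\frac{U'(z_v)+U'(z_w)}2=O(|z_v-z_w|^2).
\]
Fix a metric on $\Sigma$. Choose a set $W\supset V$ of $O(\varepsilon^{-2})$ points that meets every ball of radius $\varepsilon$. Its empty discs have diameter $O(\varepsilon)$. So its dome is polyhedral, with $O(\varepsilon^{-2})$ triangles, and each contributes $O(\varepsilon^4)$ to \eqref{eq:penner}. Using i) and letting $\varepsilon\to0$, we find that $\Omega_V$ vanishes on $\mathcal Q$ and that $H_V(q)\le0$. This completes the proof of ii).

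Finally, suppose that $H_V(q)=0$. By what we have proved, $H(q)=0$ for every larger set of vertices in every finite cover. Take such a set with polyhedral dome, in a cover where the closure of some face disc $D$ embeds. Add one more vertex $p\in D$. By Proposition~\ref{prop:mono}, $U$ agrees at $p$ with the M\"obius field that it determines at the vertices of the face. Since $p\in D$ is arbitrary, $U$ is M\"obius on $D$. Hence $q=U'''=0$.
\end{proof}

\section{Infinitesimal rigidity}\label{sec:inf}

\begin{lemma}\label{lem:star}
If $u\in\mathcal M$ and $H_V(u)=0$, then $u$ is trivial on each vertex together with its neighbors.
\end{lemma}

\begin{proof}
Let $v$ be a vertex. We may assume that it has at least three neighbors. Pass to a finite cover in which $v$ and its neighbors remain distinct, and keep the same notation. By Theorem~\ref{thm:D},
\[
0=H_V(u)\ge H_{V\setminus\{v\}}(u)\ge0 .
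\]
So the equality case of Proposition~\ref{prop:mono} applies to the exterior of each circle that encloses $P_v$ and passes through at least three corners. The cells inscribed in these circles tile $P_v$. For two adjacent cells, the M\"obius fields agree at $v$ and at two corners, hence they coincide.
\end{proof}

\begin{proposition}\label{prop:strict}
If no piece of $x$ is an annulus, then $H_V$ is positive definite on $\mathcal M$.
\end{proposition}

\begin{proof}
Let $u\in\mathcal M$ with $H_V(u)=0$. For $v\in\wt V$, let $K_v$ be the M\"obius field given by Lemma~\ref{lem:star}. We claim that $K_v=K_w$ when $v$ and $w$ are neighbors.

Pass to a finite cover in which $v$, $w$ and their neighbors remain distinct, and remove $v$. As above, we still have $H(u)=0$. The other neighbors of $w$ persist, and there are at least two of them by Lemma~\ref{lem:pieces}. So the field that Lemma~\ref{lem:star} attaches to $w$ in the new dome is again $K_w$.

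Let $w'$ be a corner of $P_v$ adjacent to $w$. The exterior of a large circle through $w$ and $w'$ that encloses $P_v$ shows that $w'$ is a neighbor of $w$ in the new dome. Hence $K_w$ agrees with $u$ at $v$, $w$ and $w'$. So does $K_v$, and the claim follows.

Therefore $u$ agrees with a single M\"obius field $K$ on each component of the lifted graph of edges. As $u$ is equivariant, $K$ is invariant under the stabilizer of the component. It thus defines a holomorphic vector field on the corresponding piece $Y$.

Suppose that $K\ne0$. It commutes with the holonomy of each boundary curve of $Y$. By Lemma~\ref{lem:pieces}~i), it has no zero on that curve and makes a constant angle with it. The zeros of a holomorphic vector field have positive index, so the Poincar\'e--Hopf theorem gives $\chi(Y)\ge0$. This contradicts Lemma~\ref{lem:pieces}~iv). Hence $u=0$.
\end{proof}

\begin{theorem}\label{thm:regular}
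If no piece of $x$ is an annulus, then $dF$ is invertible at $x$. In particular, this holds when $x$ is polyhedral, and when $m(x)$ is not resonant.
\end{theorem}

\begin{proof}
If $dm(b)=0$, then $Ab$ is purely imaginary. Hence $H_V(b',b)=-\frac i2\Omega_V(b',b)$ for all $b'$. If also $dc(b)=0$, write $b=u+q$ with $u\in\mathcal M$ and $q\in\mathcal Q$. By Theorem~\ref{thm:D}~ii),
\[
H_V(u,b)=H_V(q,b)=0 .
\]
That is, $H_V(u)=-H_V(u,q)$ and $H_V(q)=-H_V(q,u)$. The right sides are conjugate and the left sides are real, so $H_V(u)=H_V(q)$. The form $H_V$ is positive definite on $\mathcal M$ and negative definite on $\mathcal Q$. Hence $u=q=0$.
\end{proof}

\section{Existence and uniqueness}\label{sec:global}

\subsection{Non-resonant metrics}

\begin{proposition}\label{prop:sheet}
If $h$ is not resonant, then $c\colon m^{-1}(h)\to\Tc$ is a $C^1$ diffeomorphism, and $\Pol(h)$ is dense in $m^{-1}(h)$.
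\end{proposition}

\begin{proof}
By Theorem~\ref{thm:regular} and Proposition~\ref{prop:proper}, the set $m^{-1}(h)$ is a $C^1$ manifold, and $c$ restricts to a proper local diffeomorphism on it. Since $\Tc$ is simply connected, each component maps diffeomorphically onto $\Tc$. By Theorem~\ref{thm:fuchsian}, the first claim follows once we show that each component contains a Fuchsian point.

Fix a component. For $X\in\Tc$, let $(m_0(X),\mu_0(X))\in\Th\times\ML$ be the Thurston coordinates of the projective structure of its point over $X$. Thus
\[
\gr(m_0(X),\mu_0(X))=X .
\]
Identify $\Th$ with $\R^{6g-6}$. By (L), the map $m_0$ takes its values in a closed ball centered at $0$. It follows that $\mu_0$ is proper. By \eqref{eq:grproper}, the maps
\[
X\longmapsto\gr(t\,m_0(X),\mu_0(X)),\qquad t\in[0,1],
\]
form a proper homotopy from $\gr(0,\cdot)\circ\mu_0$ to the identity. So $\mu_0$ has degree $\pm1$, and it takes the value $0$. This is a Fuchsian point.

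For the density, we first show that the image of $m^{-1}(h)$ in $\CP$ is totally real. Let $b$ and $b'$ be tangent to $m^{-1}(h)$, and suppose that $u=b+ib'$ lies in $\mathcal M$. We saw in Section~\ref{sec:schlafli} that $\Omega_V(u,\cdot)=0$. As in the proof of Theorem~\ref{thm:regular}, this gives $H_V(u,b)=H_V(u,b')=0$. Hence $H_V(u)=0$, and $u=0$ by Proposition~\ref{prop:strict}. Then $dm(b)=dm(ib)=0$, so $Ab=0$ and $b=b'=0$.

By a dimension count, the tangent spaces of the image span those of $\CP$ over $\C$. If a holomorphic function is constant on an open subset of the image, its differential therefore vanishes there. By induction so do all its derivatives, and the function is constant.

By Lemma~\ref{lem:pieces}~i), a degenerate point of $m^{-1}(h)$ satisfies one of the countably many equations
\[
\tr^2\rho(\gamma)=4\cosh^2\bigl(L_\gamma(h)/2\bigr),
\]
where $\gamma$ is essential in $\Sigma$. The function $\tr^2\rho(\gamma)$ is not constant on $\CP$. So each equation defines a nowhere dense closed subset of $m^{-1}(h)$, and we conclude by Baire's theorem.
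\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Call a value $(X,h)$ \emph{good} if $h$ is not resonant. Good values are dense. By Proposition~\ref{prop:sheet}, each of them has exactly one preimage, at which $dF$ is invertible. Since $F$ is proper, it is surjective.

Suppose that a fiber is the disjoint union of two non-empty compact sets. By properness, there is an open ball $B$ around its value such that $F^{-1}(B)$ is the disjoint union of two non-empty open sets $U_1$ and $U_2$. Each restriction $F\colon U_j\to B$ is proper. The set $U_j$ contains a polyhedral point, where $F$ is a local diffeomorphism, so $F(U_j)$ contains a good value. Hence $F\colon U_j\to B$ has degree $\pm1$ and is onto. Then every good value in $B$ has two preimages, a contradiction. So the fibers of $F$ are connected.

By Theorem~\ref{thm:regular}, a polyhedral point is isolated in its fiber, so it is the whole fiber. Together with Propositions~\ref{prop:C1} and~\ref{prop:sheet}, this proves Theorem~\ref{thm:B}.

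It also shows that $F$ restricts to an injective local diffeomorphism on the open set of polyhedral points. The set $\Pol(h)$ is the preimage of $\Tc\times\{h\}$ under this restriction, and it is non-empty by Theorem~\ref{thm:fuchsian}. This proves Theorem~\ref{thm:A}.
\end{proof}

\subsection{Resonant metrics}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\gamma$ be a simple closed geodesic of length $\ell$ for a hyperbolic metric $m_0$ on $\Sigma$. Graft along $\gamma$ with a weight $t>\pi$. The inserted cylinder is the quotient by $z\mapsto e^\ell z$ of the sector $0\le\arg z\le t$ in the universal cover of $\C^*$. Fix $n$ radii that are distinct modulo powers of $e^\ell$. For $\pi/2<s<t-\pi/2$, place the points of $V$ at these radii on the ray $\arg z=s$. This defines a path $x_s$ in $\CP_V$ along which the projective structure is constant.

Consider the part of the sector $|\arg z-s|\le\pi/2$ outside $\wt V$. It consists of the round discs whose diameters join consecutive points of $\wt V$, and of two regions that are mirror images in the ray. Each disc is a lune of angle $\pi$. Each region is a convex subset of a hyperbolic half-plane bounded by the line of the ray, and its quotient is an annulus bounded by a closed geodesic and a chain of $n$ complete geodesics.

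Glue the two annuli along their chains $e_1,\dots,e_n$, and insert the result into $m_0$ cut along $\gamma$. We obtain a metric $h\in\Th_V$ that does not depend on $s$. It has two geodesics $\gamma_1$ and $\gamma_2$ of length $\ell$ in place of $\gamma$. The description above shows that $x_s$ is the grafting of $h$ along
\[
(s-\tfrac\pi2)\,\gamma_1+\pi(e_1+\dots+e_n)+(t-s-\tfrac\pi2)\,\gamma_2 .
\]
By the uniqueness in Thurston's construction, $m(x_s)=h$, and the points $x_s$ are distinct. They all lie in one fiber of $F$.

If $n=1$, the two geodesics of a resonant metric bound a pair of pants containing the cusp. This pair of pants is determined by $\ell$, so it is the one built above. The two twist parameters can be prescribed by twisting $m_0$ along $\gamma$ and by changing the radius of the point. Hence every resonant metric arises in this way. The converse is part of Theorem~\ref{thm:B}.
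\end{proof}

\appendix
\section{Continuity of bending and of domes}

Measured laminations are viewed here as measures on the space of geodesics of the universal cover of $\Sigma\setminus V$, with the weak topology. The first lemma is a variant of the convergence theorem of Epstein and Marden \cite{EM}.

\begin{lemma}\label{lem:contbend}
Suppose that $\mu_k\to\mu$ and $m_k\to m$. Then the pleated maps obtained by bending $m_k$ along $\mu_k$, suitably normalized, converge locally uniformly to the one obtained by bending $m$ along $\mu$. Moreover $B_{\mu_k}\to B_\mu$ in the $C^1$ topology near $m$.
\end{lemma}

\begin{proof}
Take a compact geodesic segment with endpoints outside the support of $\mu$. Let $g(s)$ be the leaf that crosses it at transverse measure $s$ from its origin, and let $R(g)$ be the unit infinitesimal rotation about $g$. The bending cocycle along the segment is the final value of the solution of
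\[
M'(s)=M(s)\,R(g(s)),\qquad M(0)=1 .
\]
The endpoints of a leaf move holomorphically when the Fuchsian group is deformed into a quasi-Fuchsian one. So $R(g)$ is continuous in $g$ and holomorphic in the group.

By weak convergence, the total measures of the segment converge, and $g_k(s)\to g(s)$ for almost every $s$. By dominated convergence, the cocycles converge uniformly on a complex neighborhood of $m$. By Cauchy's estimates, so do their derivatives.

The cocycles determine the pleated maps. Finitely many of them determine the framed representation, since all the leaves that meet a fixed small horoball around a cusp end at that cusp.
\end{proof}

\begin{lemma}\label{lem:contdome}
If $x_k\to x$, then $m(x_k)\to m(x)$. The sequence $\mu(x_k)$ is relatively compact, and each of its limit points $\mu'$ satisfies $B_{\mu'}=B_{\mu(x)}$.
\end{lemma}

\begin{proof}
We may assume that the developing maps converge. Fix $y\notin\wt V$. Relatively compact subdiscs of $D_y$ persist under perturbation. Conversely, by Montel's theorem, a sequence of empty discs for $x_k$ containing $y$, with bounded Poincar\'e metrics at $y$, subconverges to an empty disc for $x$. Since $D_y$ is the unique minimizer, it depends continuously on $(x,y)$.

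Hence the Thurston metrics converge locally uniformly, and so do the projections of the cores to $\Hyp^3$. These projections factor as $\beta_k\circ\kappa_k$. Here $\kappa_k$ is the $1$-Lipschitz collapsing map to the universal cover of $m(x_k)$, and $\beta_k$ is the pleated map.

The Thurston length of a closed curve bounds both its length for $m(x_k)$ and its intersection with $\mu(x_k)$. So along a subsequence we have $m(x_k)\to m'$, $\mu(x_k)\to\mu'$ and $\kappa_k\to\kappa'$. By Lemma~\ref{lem:contbend}, the maps $\beta_k$ converge to a pleated map $\beta'$ for $(m',\mu')$. Thus $\beta'\circ\kappa'=\beta\circ\kappa$, where $\beta$ and $\kappa$ are the maps of $x$.

Pleated maps preserve the lengths of paths, and the fibers of $\kappa$ are points or arcs. Therefore $\kappa'=j\circ\kappa$ for an equivariant $1$-Lipschitz map $j$. No closed geodesic is then longer for $m'$ than for $m(x)$, which forces $m'=m(x)$ by \cite[Theorem~3.1]{Thu}. The map $j$ now preserves the axis of every hyperbolic element, so it is the identity, and $\beta'=\beta$.

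A pleated map determines its bending measure up to atoms with weights in $2\pi\mathbb Z$ \cite{Bon96}. Such atoms do not affect the bending of any metric.
\end{proof}

\end{document}
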